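\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\ac}{{\rm ac}}
\newcommand{\inn}{{\rm in}}
\newcommand{\out}{{\rm out}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
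\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Piecewise continuous functions of operators]{Piecewise continuous
functions of self-adjoint operators: a short proof of the
Pushnitski--Yafaev theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a pair of self-adjoint operators $H_0$, $H$ in the framework of smooth
scattering theory and a piecewise continuous function $\theta$, Pushnitski and
Yafaev determined the spectral structure of $\theta(H)-\theta(H_0)$ and
constructed a complete set of wave operators for it. We give a short proof of
their theorem under the original hypotheses. Each jump of $\theta$ is written
as an integral of resolvents along a vertical line. An elementary norm estimate
of the integrand identifies $\theta(H)-\theta(H_0)$, up to a short-range error,
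with one half of a dilation invariant operator. Once the other half is
attached, the Mellin transform and the classical one-channel scattering theory
give the result. The multichannel scheme, the Mehler--Fock transform and
Muckenhoupt weights are not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

\subsection{Overview}

Consider self-adjoint operators $H_0$ and $H$ satisfying the hypotheses of
smooth scattering theory, and a real function $\theta$ with finitely many jumps
$$
\varkappa_\ell=\theta(\lambda_\ell+0)-\theta(\lambda_\ell-0),
\qquad \ell=1,\dots,L .
$$
Because of the jumps, the operator
\begin{equation}
\DD_\theta=\theta(H)-\theta(H_0)
\label{a1}
\end{equation}
need not be compact. A.~Pushnitski and D.~Yafaev showed in \cite{PY} that its
absolutely continuous (a.c.) spectrum is
\begin{equation}
\spec_\ac\DD_\theta=\bigcup_{\ell=1}^L\bigcup_{n=1}^{N_\ell}
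[-a_{n\ell},a_{n\ell}],
\qquad
a_{n\ell}=\tfrac12\abs{\varkappa_\ell}\,\abs{\sigma_n(\lambda_\ell)-1},
\label{a2}
\end{equation}
where $\sigma_n(\lambda_\ell)$ are the eigenvalues of the scattering matrix
$S(\lambda_\ell)$. In this formula, every interval of positive length adds one
to the multiplicity of the spectrum, and the other intervals are discarded.
They also excluded the singular continuous spectrum, described the possible
accumulation points of the eigenvalues, proved a limiting absorption principle,
and constructed an asymptotically complete set of wave operators, one for each
jump.

The purpose of this paper is to give a short proof of all these statements
(Theorems~7.2 and 7.3 of \cite{PY}) under the same hypotheses. They appear
below as Theorems~\ref{main1} and \ref{main2}.

\subsection{Main ideas of the approach}

The starting point is the classical formula
\begin{equation}
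\tfrac12\sign x=\int_0^\infty p_y(x)\,dy,
\qquad
p_y(x)=\frac1\pi\Re\frac1{x-iy}.
\label{a3}
\end{equation}
It expresses a jump at $\lambda_\ell$ through the resolvents of $H_0$ and $H$
at the points $\lambda_\ell+iy$. As $y\to0$, the leading term of the difference
of these resolvents is $S(\lambda_\ell)-I$ times an explicit operator of rank
one. The remainder is $O(y^{-1+\varepsilon})$ in norm, even after
multiplication by logarithmic weights, and so it can be integrated. No singular
integrals have to be estimated. The same resolvent bounds and rational
approximation take care of the continuous part of $\theta$.

The integral of the leading terms is the compression $A_\inn$ of a dilation
invariant operator $A$ to an interval $(-r,r)$. The different jumps act in
orthogonal fibre spaces, so a single operator $A$ serves for all of them. The
Mellin transform diagonalizes $A$. We do not diagonalize $A_\inn$. Instead, we
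attach to $\DD_\theta$ the compression $A_\out$ of $A$ to the exterior of the
interval. Then $\DD_\theta\oplus A_\out$ is a short-range perturbation of $A$
(extended by zero), the one-channel theory applies to it, and the conclusions
pass to the summand $\DD_\theta$. The model operators of \cite{PY} are treated
in exactly the same way, and the chain rule produces the wave operators.

\subsection{History}

The appearance of a.c.\ spectrum in \eqref{a1} was found in an example in
\cite{KM}. For the characteristic function of a half-line, formula \eqref{a2}
is due to Pushnitski \cite{P08}. For the same function, Pushnitski and Yafaev
\cite{PY1} obtained it, together with the results on the singular spectrum, by
applying the smooth method to $\DD_\theta^2$. The essential spectrum for
piecewise continuous $\theta$ was found in \cite{P10}.

To our knowledge, the only earlier proof of the full theorem is that of
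\cite{PY}. There the model operators are diagonalized by the Mehler--Fock
transform, and their smoothness properties come from estimates of Legendre
functions. The operator $\DD_\theta$ is represented through boundary values of
resolvents and is localized in several steps, with the help of Muckenhoupt
weights and compactness results for weighted Hankel operators. Finally, the
jumps are combined by means of the Faddeev-type multichannel theory of
\cite{PY2}. None of these tools is used here. Apart from general facts of
analysis and operator theory, we rely only on Propositions~\ref{KK} and
\ref{SM}, which are textbook results.

Several ideas are borrowed. The symmetrised Hankel operators, the symmetry of
their spectra, the logarithmic weights and the notion of a negligible operator
come from \cite{PY1,PY}. Lemma~\ref{res} is a weighted and quantitative
version, for the resolvent, of an asymptotic formula of Pushnitski \cite{P11}.
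The arctangent is used as in \cite{P10}, and rational approximation is a common
device in this subject; see, e.g., \cite{FP}. The operator $A$ is a matrix
version of the Carleman operator. The analogy between the points $0$, $\infty$
for the Carleman operator and the two ends of the line for a Schr\"odinger
operator is due to J.~Howland \cite{Howland}. It was developed by Yafaev
\cite{Y14}, who used the Mellin transform and logarithmic weights. The Mellin
form of the Hardy projections is classical, and so is the decoupling of two
ends in scattering theory; see, e.g., \cite{DS}.

\subsection{The structure of the paper}

Section~\ref{sec.b} contains the hypotheses and the standard facts that we use.
The operator $A$ and the perturbations of $A_\inn$ are studied in
Section~\ref{sec.c}. In Section~\ref{sec.d} we show that $\DD_\theta$ is such a
perturbation. The main theorems are stated and deduced in Section~\ref{sec.e}.

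\subsection{Notation}

All Hilbert spaces are separable. For a self-adjoint operator $B$, we write
$E_B$ for its spectral measure, $\spec_pB$ for the set of its eigenvalues and
$P_B^{(\ac)}$ for the projection onto its a.c.\ subspace. For a bounded
operator $X$, we set $\Re X=(X+X^*)/2$ and $\Im X=(X-X^*)/2i$. A function and
the operator of multiplication by it are denoted by the same letter.

The operators $P_\pm$ are the orthogonal projections of $L^2(\bbR)$, or of its
vector valued version, onto the Hardy classes $H^2_\pm$ of the upper and lower
half-planes. Thus $P_++P_-=I$, and the functions $(x-z)^{-1}$ with
$\mp\Im z>0$ span a dense subspace of $H^2_\pm$.

\section{Smooth scattering theory. Generalities}\label{sec.b}

\subsection{Wave operators and strong smoothness}

For self-adjoint operators $B_0$, $B_1$ in the same space, put
$$
W_\pm(B_1,B_0)=\slim_{t\to\pm\infty}e^{iB_1t}e^{-iB_0t}P^{(\ac)}_{B_0}.
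$$
The local wave operators for an interval $\delta$ have the additional factor
$E_{B_0}(\delta)$ on the right. We write $B_1\sim B_0$ if $W_\pm(B_1,B_0)$ and
$W_\pm(B_0,B_1)$ exist for both signs. In this case they are mutually inverse
unitary maps between the a.c.\ subspaces, and they intertwine $B_0$ and $B_1$.
By the chain rule, $\sim$ is an equivalence relation; see
\cite[Chapter~2]{Yafaev}. It is immediate from the definition that
\begin{equation}
B_1\oplus B'\sim B_0\oplus B'\quad\Longrightarrow\quad B_1\sim B_0 .
\label{b1}
\end{equation}

Let $B_0$ have purely a.c.\ spectrum of constant multiplicity on an open
interval $\delta$. Let $\calF:\Ran E_{B_0}(\delta)\to L^2(\delta;\calN)$ be a
unitary map taking $B_0$ to multiplication by the independent variable; we
extend it by zero to the whole space. A bounded operator $Q$ is \emph{strongly
$B_0$-smooth on $\delta$ with exponent} $\gamma\in(0,1]$ if, for some such
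$\calF$, the operators
\begin{equation}
Z(\mu)f=(\calF Q^*f)(\mu),\qquad\mu\in\delta,
\label{b2}
\end{equation}
are compact and locally H\"older continuous in norm with exponent $\gamma$.

The following is the basic theorem of the one-channel smooth theory; see
\cite{Kuroda} or \cite[Sections~4.6, 4.7]{Yafaev}.

\begin{proposition}\label{KK}
Let $B_0$ and $Q$ be bounded self-adjoint operators with $\Ker Q=\{0\}$.
Suppose that $B_0$ has purely a.c.\ spectrum of constant multiplicity on a
bounded open interval $\delta$, and that $Q$ is strongly $B_0$-smooth on
$\delta$ with an exponent greater than $1/2$. Let $B_1=B_0+QXQ$, where $X$ is
compact and self-adjoint. Then:
\begin{enumerate}[\rm (i)]
\item
The local wave operators on $\delta$ exist for both pairs $(B_1,B_0)$ and
$(B_0,B_1)$.
\item
The operator $B_1$ has no singular continuous spectrum in $\delta$. Its
eigenvalues in $\delta$ have finite multiplicities and no accumulation points
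in $\delta$.
\item
The function $Q(B_1-z)^{-1}Q$ is norm continuous for $\pm\Im z\geq0$,
$\Re z\in\delta\setminus\spec_pB_1$.
\end{enumerate}
\end{proposition}

\subsection{The operators $H_0$, $H$ and the function $\theta$}

Let $\Delta$ be the union of pairwise disjoint open intervals
$\Delta_1,\dots,\Delta_L$. Assumptions~\ref{as1} and \ref{as2} below are those
of \cite{PY}.

\begin{assumption}\label{as1}
The operator $H_0$ is self-adjoint in a Hilbert space $\calH$, and
$H=H_0+G^*V_0G$. Moreover:
\begin{enumerate}[\rm (A)]
\item
On each $\Delta_\ell$, the spectrum of $H_0$ is purely a.c.\ of constant
multiplicity $N_\ell\leq\infty$.
\item
The operators $G$ and $V_0=V_0^*$ are bounded, $\Ker G=\{0\}$, and
$G(\abs{H_0}+I)^{-1/2}$ is compact.
\item
On each $\Delta_\ell$, the operator $G$ is strongly $H_0$-smooth with some
exponent $\gamma>0$.
\end{enumerate}
\end{assumption}

Let $\calN_\ell$, $\calF_\ell$ and $Z_\ell(\lambda)$ be the fibre space, the
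diagonalization and the operators \eqref{b2} that occur in (C). We set
$\calN=\calN_1\oplus\dots\oplus\calN_L$ and regard $\calF_\ell$ and
$\calF_\Delta=\calF_1+\dots+\calF_L$ as partial isometries from $\calH$ to
$L^2(\bbR;\calN)$.

For $\Im z\neq0$, let $R_0(z)$ and $R(z)$ be the resolvents of $H_0$ and $H$,
and let
$$
T(z)=GR_0(z)G^*,\qquad Y(z)=-2\pi iV_0(I+T(z)V_0)^{-1}.
$$
The inverse operator here exists and is bounded, and the resolvent identity
reads
\begin{equation}
R(z)-R_0(z)=\frac1{2\pi i}\,(GR_0(\overline z))^*\,Y(z)\,GR_0(z).
\label{b3}
\end{equation}
The next statement is standard; see
\cite[Sections~4.6, 4.7 and Theorem~7.4.3]{Yafaev}.

\begin{proposition}\label{SM}
Under Assumption~$\ref{as1}$, the function $T(z)$ is locally H\"older
continuous in norm for $\Re z\in\Delta$, $\Im z\geq0$. Let $\Omega$ be the set
of $\lambda\in\Delta$ for which $I+T(\lambda+i0)V_0$ is invertible. Then
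$\Omega$ is open, the spectrum of $H$ in $\Omega$ is purely a.c., and $Y(z)$ is
locally H\"older continuous for $\Re z\in\Omega$, $\Im z\geq0$. For
$\lambda\in\Omega\cap\Delta_\ell$, the scattering matrix of the pair $H_0$, $H$
is the unitary operator
\begin{equation}
S(\lambda)=I+Z_\ell(\lambda)Y(\lambda+i0)Z_\ell(\lambda)^*
\quad\text{in }\calN_\ell .
\label{b4}
\end{equation}
If $\gamma>1/2$, then $\Omega=\Delta\setminus\spec_pH$.
\end{proposition}

\begin{assumption}\label{as2}
The function $\theta$ is real and has finite limits at $+\infty$ and $-\infty$.
It is continuous except for jumps at points
$\lambda_\ell\in\Omega\cap\Delta_\ell$, $\ell=1,\dots,L$. For some $\beta_0>2$,
$$
\theta(\lambda_\ell\pm\varepsilon)-\theta(\lambda_\ell\pm0)
=O(\abs{\log\varepsilon}^{-\beta_0}),\qquad\varepsilon\to+0 .
$$
\end{assumption}

The points $\lambda_\ell$ are not eigenvalues of $H_0$ or $H$, so the values
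$\theta(\lambda_\ell)$ play no role.

\subsection{Negligible operators}\label{sec.b3}

By a \emph{weight} in a Hilbert space we mean an operator $Q$ with
$0\leq Q\leq I$ and $\Ker Q=\{0\}$. If $B=QXQ$ with a bounded $X$, we set
$\norm{B}_Q=\norm{X}$. Equivalently, $\norm B_Q$ is the least constant $C$ such
that
$$
\abs{(Bf,g)}\leq C\norm{Qf}\,\norm{Qg}\quad\text{for all }f,g .
$$
We call $B$ \emph{negligible} if $X$ is compact. Negligible operators form a
Banach space with the norm $\norm\cdot_Q\geq\norm\cdot$, and this space is
closed under taking adjoints. In particular, $\int B(y)\,dy$ is negligible
whenever $B(y)$ is a continuous function with values in this space and
$\int\norm{B(y)}_Q\,dy<\infty$.

Our weights are built from the function $w^{-\beta}$, where
$$
w(x)=1+\bigl|\log(\abs x/r)\bigr|
$$
and the numbers $r>0$, $\beta>1$ are fixed. Clearly,
\begin{equation}
w(yt)\leq w(y)\bigl(1+\bigl|\log\abs t\bigr|\bigr).
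\label{b5}
\end{equation}
Hence, for each $\sigma\in[0,1/2)$, the substitution $x=yt$ gives
\begin{equation}
\Bigl(\int_{-\infty}^\infty
\frac{\abs x^{2\sigma}w(x)^{2\beta}}{x^2+y^2}\,dx\Bigr)^{1/2}
\leq Cy^{\sigma-1/2}w(y)^\beta,\qquad y>0 .
\label{b6}
\end{equation}

\section{A dilation invariant model operator}\label{sec.c}

In this section $K$ is an arbitrary compact operator in a Hilbert space
$\calN$. The main result is Theorem~\ref{glue}.

\subsection{Definitions}

We equip $\calK=L^2(\bbR;\calN)$ with the weight $Q=w^{-\beta}$. For a bounded
real function $\varphi$, define the symmetrised Hankel operator
$$
M[\varphi]=P_-\varphi KP_++P_+\varphi K^*P_-\quad\text{in }\calK .
$$
We need two such operators:
\begin{equation}
A=M[\tfrac12\sign]
\quad\text{and}\quad
M=M[\zeta],\quad\text{where}\quad
\zeta(x)=\frac1\pi\int_0^\infty\frac{\sin xt}{2+t}\,dt .
\label{c1}
\end{equation}
The first is our model operator. The second is the model operator of
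\cite{PY}, which enters the statement of Theorem~\ref{main2}.

Let $\chi$ be the characteristic function of $(-r,r)$, and let $\chi'=1-\chi$.
We set $\calK_\inn=\chi\calK$ and $\calK_\out=\chi'\calK$, and denote by
$A_\inn$ and $A_\out$ the compressions of $A$ to these subspaces. Finally, let
$a_1\geq a_2\geq\dots$ be the nonzero singular values of $K/2$, and let
$$
\calT=\{0,\pm a_1,\pm a_2,\dots\},\qquad
\nu(\mu)=\#\{j:a_j>\abs\mu\}.
$$
The set $\calT$ is compact and at most countable. On each component of its
complement, $\nu$ is finite and constant.

\subsection{The diagonalization of $A$}

\begin{lemma}\label{diag}
The operator $A$ has no spectrum in the unbounded components of
$\bbR\setminus\calT$. On each bounded component $\delta$, its spectrum is
purely a.c.\ of multiplicity $2\nu$, and $w^{-\beta}$ is strongly $A$-smooth
with an exponent greater than $1/2$.
\end{lemma}

\begin{proof}
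Put
$$
f^\pm(k)=\frac1{\sqrt{2\pi}}\int_0^\infty f(\pm x)x^{-1/2-ik}dx,
\qquad
\Theta(k)=\frac1{\sqrt{2\cosh\pi k}}
\begin{pmatrix}e^{\pi k/2}&ie^{-\pi k/2}\\ e^{-\pi k/2}&-ie^{\pi k/2}
\end{pmatrix}.
$$
The matrix $\Theta(k)$ is unitary. By Plancherel's theorem,
$Uf=\Theta\,(f^+,f^-)^\top$ defines a unitary map of $\calK$ onto
$L^2(\bbR;\calN\oplus\calN)$.

Let $f(x)=(x-z)^{-1}\psi$, where $\psi\in\calN$ and $\mp\Im z>0$. Cauchy's
theorem gives $\int_\bbR f(x)(x\pm i0)^{-1/2-ik}dx=0$, that is,
$f^+(k)=\pm ie^{\pm\pi k}f^-(k)$. Thus the second component of $Uf$ vanishes
for $f\in H^2_+$, and the first one vanishes for $f\in H^2_-$. So $UP_\pm U^*$
are the two coordinate projections. Further, $U\sign U^*$ is multiplication by
the matrix $\Theta\diag(1,-1)\Theta^*$, whose off-diagonal entries equal
$1/\cosh\pi k$. Therefore
$$
UAU^*=\frac1{\cosh\pi k}\,\mathsf K,
\qquad
\mathsf K=\frac12\begin{pmatrix}0&K^*\\K&0\end{pmatrix}.
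$$

The nonzero eigenvalues of $\mathsf K$ are $\pm a_j$, which proves the first
assertion. Let, for example, $\delta\subset(0,\infty)$, and let $\psi_j$ be
orthonormal eigenvectors of $\mathsf K$ with the eigenvalues $a_j$. For
$\mu\in\delta$, the equation $a_j/\cosh\pi k=\mu$ has real roots only if
$j\leq\nu$. In this case it has two roots $\pm k_j(\mu)$, and $k_j$ is smooth
with $k_j'\neq0$. Hence the $2\nu$ functions
$$
\abs{k_j'(\mu)}^{1/2}\bigl((Uf)(\pm k_j(\mu)),\psi_j\bigr),\qquad j\leq\nu,
$$
give a diagonalization of $A$ on $\delta$ with the fibre $\bbC^{2\nu}$.

It remains to check that the maps $f\mapsto(w^{-\beta}f)^\pm(k)$ are bounded
and H\"older continuous in $k$ with an exponent $\tau>1/2$. Take
$\tau\in(1/2,1]$ with $\tau<\beta-1/2$. The claim follows from the
Cauchy--Schwarz inequality, since
$\abs{x^{-ik}-x^{-ik'}}\leq C\abs{k-k'}^\tau w(x)^\tau$ and
$\int_0^\infty w(x)^{2\tau-2\beta}x^{-1}dx<\infty$.
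\end{proof}

\subsection{Decoupling}

Let $y>0$ and $g\in H^2_+$. The functions $g(x)/(x+iy)$ and
$(g(x)-g(iy))/(x-iy)$ belong to $H^2_+$, whence
$2\pi P_-p_yg=g(iy)/(x-iy)$. By Cauchy's formula, $2\pi P_-p_yP_+$ is therefore
the operator
$$
(\Pi(y)f)(x)=\frac1{2\pi i}\,\frac1{x-iy}
\int_{-\infty}^\infty\frac{f(t)}{t-iy}\,dt,
$$
which has rank one in $L^2(\bbR)$. Consequently,
\begin{equation}
M[p_y]=\pi^{-1}\Re\bigl(K\Pi(y)\bigr).
\label{c2}
\end{equation}
Substituting $(2+t)^{-1}=\int_0^\infty e^{-(2+t)y}dy$ into \eqref{c1}, we find
that $\zeta=\int_0^\infty e^{-2y}p_y\,dy$. Here and in \eqref{a3}, the
integrals over $(\varepsilon,1/\varepsilon)$ are bounded by $1/2$ and converge
pointwise as $\varepsilon\to0$. So, in the sense of strong convergence,
\begin{equation}
A=\int_0^\infty M[p_y]\,dy,\qquad M=\int_0^\infty e^{-2y}M[p_y]\,dy .
\label{c3}
\end{equation}

\begin{lemma}\label{dec}
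The operators $A-(A_\inn\oplus A_\out)$ and $M-(A_\inn\oplus0)$ are negligible.
\end{lemma}

\begin{proof}
Let $u(y)$ and $v(y)$ be the $L^2$-norms of $w(x)^\beta(x-iy)^{-1}$ over
$\abs x<r$ and $\abs x>r$, respectively. By \eqref{b6}, both are at most
$Cy^{-1/2}w(y)^\beta$. It is also clear that $u(y)\leq C/y$ and $v(y)\leq C$.
Hence the functions
\begin{equation}
uv,\qquad e^{-2y}v^2,\qquad(1-e^{-2y})u^2
\label{c4}
\end{equation}
are integrable over $(0,\infty)$.

Since $K$ is compact, \eqref{c2} shows that $M[p_y]$ is negligible and
continuous in $y$ in the norm $\norm\cdot_Q$. Moreover,
\begin{equation}
\norm{\chi M[p_y]\chi}_Q\leq Cu^2,\quad
\norm{\chi M[p_y]\chi'}_Q\leq Cuv,\quad
\norm{\chi'M[p_y]\chi'}_Q\leq Cv^2 .
\label{c5}
\end{equation}
In view of \eqref{c3} and \eqref{c4}, the operators $\chi A\chi'$,
$\chi M\chi'$, $\chi'M\chi'$ and $\chi(A-M)\chi$ are negligible, and so are
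their adjoints.
\end{proof}

\subsection{Perturbations of $A_\inn$}

\begin{theorem}\label{glue}
Let $\calG$ be a Hilbert space. In $\calG\oplus\calK_\inn$, consider the weight
$Q=I\oplus w^{-\beta}$ and a self-adjoint operator $B$ such that
$B-(0\oplus A_\inn)$ is negligible. Then:
\begin{enumerate}[\rm (i)]
\item
$B\sim0\oplus A_\inn$.
\item
The operator $B$ has no singular continuous spectrum. Its eigenvalues outside
$\calT$ have finite multiplicities and can accumulate only to $\calT$.
\item
The function $Q(B-z)^{-1}Q$ is norm continuous for $\pm\Im z\geq0$,
$z\notin\calT\cup\spec_pB$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in the space $\calG\oplus\calK_\inn\oplus\calK_\out=\calG\oplus\calK$
with the weight $I\oplus w^{-\beta}$. Choose a compact operator $X\geq0$ in
$\calK_\out$ with $\Ker X=\{0\}$, and set
$$
F=w^{-\beta}Xw^{-\beta},\qquad
\widehat B_s=B\oplus(A_\out+sF),\qquad s\in\bbR .
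$$
The parameter $s$ is needed only for (iii). By Lemma~\ref{dec}, the difference
$\widehat B_s-(0\oplus A)$ is negligible. By Lemma~\ref{diag},
Proposition~\ref{KK} applies to the pair $0\oplus A$, $\widehat B_s$ on every
bounded component of $\bbR\setminus\calT$. In the unbounded components, the
spectrum of $\widehat B_s$ is discrete by Weyl's theorem. The set $\calT$,
being at most countable, carries no continuous measure. Hence $\widehat B_s$
has properties (ii) and (iii), and $\widehat B_s\sim0\oplus A$. In particular,
\begin{equation}
B\oplus A_\out\sim0\oplus A .
\label{c6}
\end{equation}

Relation \eqref{c6} also holds with $0\oplus A_\inn$ in place of $B$. So (i)
follows by transitivity and \eqref{b1}. Property (ii) passes from
$\widehat B_0$ to its orthogonal summand $B$.

To obtain (iii) near a real point $\mu\notin\calT\cup\spec_pB$, it suffices to
find $s$ such that $\mu$ is not an eigenvalue of $A_\out+sF$. Suppose that
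$(A_\out+sF)f_s=\mu f_s$ with $f_s\neq0$ for every $s\in\bbR$. Then
$(s-s')(Ff_s,f_{s'})=0$. Thus the nonzero vectors $F^{1/2}f_s$ are pairwise
orthogonal, which is impossible in a separable space.
\end{proof}

\begin{corollary}\label{mult}
We have $M\sim A_\inn\oplus0$. The a.c.\ spectrum of $A_\inn$ has multiplicity
$\nu(\mu)$ for almost all $\mu$.
\end{corollary}

\begin{proof}
A negligible operator in $\calK$ remains negligible when the weight
$w^{-\beta}$ is increased to $\chi w^{-\beta}+\chi'$. So the first assertion
follows from Lemma~\ref{dec} and Theorem~\ref{glue}(i), with $B=M$ and with a
copy of $\calK_\out$ as $\calG$.

Let $m(\mu)$ be the multiplicity of the a.c.\ spectrum of $A_\inn$, and hence
of $M$. The unitary operator $P_+-P_-$ anticommutes with $M$, so
$m(\mu)=m(-\mu)$ almost everywhere. Next, the unitary map
$f(x)\mapsto rx^{-1}f(-r^2/x)$ takes $(x-z)^{-1}$ to a multiple of
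$(x+r^2/z)^{-1}$. Since $z$ and $-r^2/z$ lie in the same half-plane, this map
commutes with $P_\pm$. It anticommutes with $\sign$ and interchanges
$\calK_\inn$ and $\calK_\out$. Therefore $A_\out$ is unitarily equivalent to
$-A_\inn$. Finally, $A_\inn\oplus A_\out\sim A$ by \eqref{c6}, and
Lemma~\ref{diag} gives $m(\mu)+m(-\mu)=2\nu(\mu)$ almost everywhere.
\end{proof}

\section{Reduction of $\DD_\theta$ to the model operator}\label{sec.d}

\subsection{The statement}\label{sec.d1}

From now on Assumptions~\ref{as1} and \ref{as2} are in force. We fix
$\beta\in(1,\beta_0/2)$ and choose $r$ so that
$[\lambda_\ell-r,\lambda_\ell+r]\subset\Delta_\ell$ for all $\ell$. Decreasing
$\gamma$, we may suppose that $\gamma<1/2$ and that $\gamma$ is also a H\"older
exponent of $Y(z)$ near the points $\lambda_\ell$. We use the notation of
Section~\ref{sec.c} with
\begin{equation}
K=K_1+\dots+K_L,\qquad K_\ell=\varkappa_\ell(S(\lambda_\ell)-I),
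\label{d1}
\end{equation}
where $S(\lambda_\ell)-I$ is extended by zero from $\calN_\ell$ to $\calN$. By
Proposition~\ref{SM}, the operator $K$ is compact and normal. So the numbers
$a_j$ are the nonzero numbers $a_{n\ell}$ in \eqref{a2}, listed with
repetitions.

Let $\Sigma$ be the unitary operator in
$\calK=\bigoplus_\ell L^2(\bbR;\calN_\ell)$ given by
$(\Sigma f)_\ell(\lambda)=f_\ell(\lambda-\lambda_\ell)$, and let
$$
J=\calF_\Delta^*\Sigma:\calK\to\calH,\qquad
E_\ell=E_{H_0}\bigl((\lambda_\ell-r,\lambda_\ell+r)\bigr).
$$
The contraction $J$ maps $\calK_\inn$ unitarily onto $\Ran(E_1+\dots+E_L)$. We
identify these two spaces by means of $J$ and write
$\calH=\calG\oplus\calK_\inn$. Thus $E_\ell f$ becomes a function
$f_\ell\in L^2((-r,r);\calN_\ell)$, on which $H_0$ acts as multiplication by
$\lambda_\ell+x$. By \eqref{b2},
\begin{equation}
GE_\ell f=\int_{-r}^rZ_\ell(\lambda_\ell+x)^*f_\ell(x)\,dx .
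\label{d2}
\end{equation}
The weight in $\calH$ is $Q=I\oplus w^{-\beta}=\rho(H_0)^{-\beta}$, where
$\rho(\lambda)=w(\lambda-\lambda_\ell)$ if $\abs{\lambda-\lambda_\ell}<r$ for
some $\ell$, and $\rho(\lambda)=1$ otherwise. Operators in $\calK_\inn$ are
extended by zero to $\calH$.

\begin{theorem}\label{red}
The operator $\DD_\theta-(0\oplus A_\inn)$ is negligible.
\end{theorem}

To prove this, write
$$
\theta=\theta_0+\xi,\qquad
\theta_0(\lambda)=\tfrac12\sum_{\ell=1}^L
\varkappa_\ell\sign(\lambda-\lambda_\ell).
$$
After a change of the values $\theta(\lambda_\ell)$, the function $\xi$ is
continuous. The theorem is then the combination of Lemmas~\ref{step} and
\ref{cont} below. We use notation \eqref{a1} for all bounded Borel functions,
real or complex.

\subsection{The resolvents on vertical lines}

\begin{lemma}\label{res}
For $\Im z\neq0$, the operator $R(z)-R_0(z)$ is negligible. In the norm
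$\norm\cdot_Q$, it is analytic in $z$ and is $O(\abs{\Im z}^{-2})$ as
$\abs{\Im z}\to\infty$. If $z=\lambda_\ell+iy$ and $0<y\leq r$, then
\begin{gather}
\norm{R(z)-R_0(z)}_Q\leq Cy^{-1}w(y)^{2\beta},
\label{d3}\\
\norm{R(z)-R_0(z)-\chi(S(\lambda_\ell)-I)\Pi(y)\chi}_Q
\leq Cy^{\gamma-1}w(y)^{2\beta}.
\label{d4}
\end{gather}
\end{lemma}

\begin{proof}
Since $w^\beta\in L^2(-r,r)$, it follows from \eqref{d2} that the operators
$G\min\{\rho(H_0)^\beta,n\}$ converge in norm as $n\to\infty$. Their limit
$G_1$ satisfies $G=G_1Q$. The operator $G_1R_0(z)$ is compact, because
$GR_0(z)$ is compact and $R_0(z)$ commutes with functions of $H_0$. Now
\eqref{b3} becomes
\begin{equation}
R(z)-R_0(z)=\frac1{2\pi i}\,Q\,(G_1R_0(\overline z))^*\,Y(z)\,G_1R_0(z)\,Q .
\label{d5}
\end{equation}
The function $Y(z)$ is analytic, and it is bounded for large $\abs{\Im z}$.
This proves the first two sentences of the lemma.

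Let $z=\lambda_\ell+iy$, $Z=Z_\ell(\lambda_\ell)$ and
$$
b_\pm=G_1R_0(\lambda_\ell\pm iy),\qquad
c_\pm f=Z^*\int_{-r}^r\frac{w(x)^\beta f_\ell(x)}{x\mp iy}\,dx .
$$
According to \eqref{d2},
$$
(b_\pm-c_\pm)f=b_\pm(I-E_\ell)f+
\int_{-r}^r\bigl(Z_\ell(\lambda_\ell+x)-Z\bigr)^*\,
\frac{w(x)^\beta f_\ell(x)}{x\mp iy}\,dx .
$$
Here $\norm{b_\pm(I-E_\ell)}\leq\norm{G_1}/r$ and
$\norm{Z_\ell(\lambda_\ell+x)-Z}\leq C\abs x^\gamma$. The Cauchy--Schwarz
inequality and \eqref{b6}, with $\sigma=0$ and $\sigma=\gamma$, give
$$
\norm{c_\pm}\leq Cy^{-1/2}w(y)^\beta,\qquad
\norm{b_\pm-c_\pm}\leq Cy^{\gamma-1/2}w(y)^\beta .
$$
Together with \eqref{d5}, this yields \eqref{d3}. Since
$\norm{Y(z)-Y(\lambda_\ell+i0)}\leq Cy^\gamma$, we also get
$$
\norm{b_-^*Y(z)b_+-c_-^*Y(\lambda_\ell+i0)c_+}\leq Cy^{\gamma-1}w(y)^{2\beta}.
$$
This is \eqref{d4}, because by \eqref{b4}
\[
\frac1{2\pi i}\,Qc_-^*Y(\lambda_\ell+i0)c_+Q
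=\chi(S(\lambda_\ell)-I)\Pi(y)\chi .
\qedhere
\]
\end{proof}

\subsection{Step functions}

\begin{lemma}\label{step}
The operator $\DD_{\theta_0}-(0\oplus A_\inn)$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{a3} and \eqref{c3}, this operator is the strongly convergent integral
$$
\int_0^\infty\Bigl(\sum_{\ell=1}^L\frac{\varkappa_\ell}\pi
\Re\bigl(R(\lambda_\ell+iy)-R_0(\lambda_\ell+iy)\bigr)
-\chi M[p_y]\chi\Bigr)dy .
$$
The integrand is a continuous function with values in the space of negligible
operators. Its norm $\norm\cdot_Q$ is $O(y^{\gamma-1}w(y)^{2\beta})$ as
$y\to0$, by \eqref{c2}, \eqref{d1} and \eqref{d4}. It is $O(y^{-2})$ as
$y\to\infty$, by Lemma~\ref{res} and \eqref{c5}. So the integral converges
absolutely in this norm.
\end{proof}

\subsection{Continuous functions}

We first derive from \eqref{d3} a bound that allows us to pass to limits.

\begin{lemma}\label{bound}
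Let $\alpha>2\beta$. Then, for all bounded Borel functions $\varphi$,
\begin{equation}
\norm{\DD_\varphi}_Q\leq C\sup\rho^\alpha\abs\varphi,
\label{d6}
\end{equation}
where the supremum is taken over $\bbR\setminus\{\lambda_1,\dots,\lambda_L\}$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}
\norm{E_H(\{\rho\leq s\})f}\leq Cs^\beta\norm{Qf},\qquad s\geq1 .
\label{d7}
\end{equation}
This is trivial for $f\in\calG$, so it suffices to consider
$f\in\Ran E_\ell$. Choose $y\in(0,r]$ with $w(y)=s$, and put
$$
h(\lambda)=\frac{(\lambda-\lambda_\ell)^2}{(\lambda-\lambda_\ell)^2+y^2}
=1-y\Im\frac1{\lambda-\lambda_\ell-iy}.
$$
On the set $\{\rho\leq s\}$ we have $\abs{\lambda-\lambda_\ell}\geq y$, and so
$h\geq1/2$. Therefore
$$
\tfrac12\norm{E_H(\{\rho\leq s\})f}^2\leq(h(H)f,f)
=(h(H_0)f,f)+(\DD_hf,f).
$$
The last term is at most $Cs^{2\beta}\norm{Qf}^2$ by \eqref{d3}. The same bound
holds for $(h(H_0)f,f)$, since
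$x^2(x^2+y^2)^{-1}w(x)^{2\beta}\leq Cw(y)^{2\beta}$ for $\abs x<r$. Indeed,
this follows from $w(x)\leq w(y)$ if $\abs x\geq y$, and from \eqref{b5} if
$\abs x<y$. This proves \eqref{d7}.

Now let $\Lambda_j=\{2^j\leq\rho<2^{j+1}\}$ and suppose that
$\abs\varphi\leq\rho^{-\alpha}$. By \eqref{d7},
$$
\abs{(\varphi(H)f,g)}
\leq\sum_{j=0}^\infty2^{-j\alpha}\norm{E_H(\Lambda_j)f}\,\norm{E_H(\Lambda_j)g}
\leq C\sum_{j=0}^\infty2^{j(2\beta-\alpha)}\norm{Qf}\,\norm{Qg},
$$
and the series converges. It is obvious that $\norm{\varphi(H_0)}_Q\leq1$.
\end{proof}

\begin{lemma}\label{cont}
Let $\xi\in C(\bbR)$ have finite limits at $\pm\infty$, and let
$\xi(\lambda)-\xi(\lambda_\ell)=O(\rho(\lambda)^{-\beta_0})$ as
$\lambda\to\lambda_\ell$ for every $\ell$. Then $\DD_\xi$ is negligible.
\end{lemma}

\begin{proof}
By Lemma~\ref{res}, the operator $R(z)-R_0(z)$ and its derivatives in $z$ are
negligible. Hence $\DD_\varphi$ is negligible for every rational function
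$\varphi$ bounded on $\bbR$. The decay of $R(iy)-R_0(iy)$ shows that the same
is true for $\varphi=\arctan=\pi\int_1^\infty p_y\,dy$. Subtracting from $\xi$
a linear combination of the functions $1$, $\arctan\lambda$ and
$\lambda^j(\lambda+i)^{-L}$, $0\leq j<L$, we may therefore assume that $\xi$
vanishes at $\pm\infty$ and at all $\lambda_\ell$.

Fix $\alpha\in(2\beta,\beta_0)$. Then $\rho^\alpha\xi$ also tends to zero at
these points. Using cut-off functions and \eqref{d6}, we may assume that $\xi$
has compact support in $\bbR\setminus\{\lambda_1,\dots,\lambda_L\}$. Let
$$
b(\lambda)=(\lambda+i)^{-L}\prod_{\ell=1}^L(\lambda-\lambda_\ell).
$$
By the Stone--Weierstrass theorem, $\xi/b$ is a uniform limit of rational
functions $g_n$ bounded on $\bbR$. Since $\rho^\alpha b$ is bounded,
$\sup\rho^\alpha\abs{\xi-bg_n}\to0$. By \eqref{d6}, the negligible operators
$\DD_{bg_n}$ converge to $\DD_\xi$ in the norm $\norm\cdot_Q$.
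\end{proof}

This completes the proof of Theorem~\ref{red}.

\section{Spectral and scattering theory of $\DD_\theta$}\label{sec.e}

\subsection{Main results}

Let $\sigma_n(\lambda_\ell)$, $1\leq n\leq N_\ell$, be the eigenvalues of
$S(\lambda_\ell)$ counted with multiplicity, and let $a_{n\ell}$ be as in
\eqref{a2}. Recall that $\calT$ consists of $0$ and the points $\pm a_{n\ell}$.
As in \cite{PY}, we set
$$
q(\lambda)=\prod_{\ell=1}^Lq_0(\lambda-\lambda_\ell),
\qquad
q_0(x)=
\begin{cases}
\bigl|\log\abs x\bigr|^{-1},&\abs x<e^{-1},\\
1,&\abs x\geq e^{-1}.
\end{cases}
$$

\begin{theorem}[Pushnitski--Yafaev]\label{main1}
Under Assumptions~$\ref{as1}$ and $\ref{as2}$:
\begin{enumerate}[\rm (i)]
\item
Formula \eqref{a2} holds. More precisely, the a.c.\ part of $\DD_\theta$ is
unitarily equivalent to multiplication by the independent variable in
$\bigoplus_{\ell,n}L^2(-a_{n\ell},a_{n\ell})$.
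\item
The operator $\DD_\theta$ has no singular continuous spectrum.
\item
Its eigenvalues outside $\calT$ have finite multiplicities and can accumulate
only to $\calT$.
\item
For every $\beta>1$, the function
$q^\beta\calF_\Delta(\DD_\theta-z)^{-1}\calF_\Delta^*q^\beta$ is norm
continuous for $\pm\Im z\geq0$, $z\notin\calT\cup\spec_p\DD_\theta$.
\end{enumerate}
\end{theorem}

The model operator that \cite{PY} attaches to the point $\lambda_\ell$ is
$$
M_\ell=P_-\Xi_\ell P_++P_+\Xi_\ell^*P_-\quad\text{in }L^2(\bbR;\calN),
\qquad
\Xi_\ell(\lambda)=\zeta(\lambda-\lambda_\ell)K_\ell,
$$
with $\zeta$ and $K_\ell$ given by \eqref{c1} and \eqref{d1}.

\begin{theorem}[Pushnitski--Yafaev]\label{main2}
Under Assumptions~$\ref{as1}$ and $\ref{as2}$:
\begin{enumerate}[\rm (i)]
\item
For $\ell=1,\dots,L$, the limits
$$
W_\pm^{(\ell)}=\slim_{t\to\pm\infty}
e^{i\DD_\theta t}\calF_\ell^*e^{-iM_\ell t}P^{(\ac)}_{M_\ell}
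$$
exist, are isometric on $\Ran P^{(\ac)}_{M_\ell}$ and satisfy
$\DD_\theta W_\pm^{(\ell)}=W_\pm^{(\ell)}M_\ell$.
\item
For each sign, their ranges are pairwise orthogonal, and
$$
\Ran W_\pm^{(1)}\oplus\dots\oplus\Ran W_\pm^{(L)}
=\Ran P^{(\ac)}_{\DD_\theta}.
$$
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{main1}}

By Theorem~\ref{red}, we can apply Theorem~\ref{glue} to $B=\DD_\theta$. This
gives (ii) and (iii), and also the relation $\DD_\theta\sim0\oplus A_\inn$. By
Corollary~\ref{mult}, the multiplicity of the a.c.\ spectrum of $\DD_\theta$ is
therefore $\nu(\mu)=\#\{(n,\ell):a_{n\ell}>\abs\mu\}$, which is (i).

Since $q\leq1$, it suffices to prove (iv) for $\beta\in(1,\beta_0/2)$. The
function $q\rho$ is bounded, and
$q^\beta\calF_\Delta=(q\rho)^\beta\calF_\Delta Q$. So (iv) follows from
Theorem~\ref{glue}(iii). \qed

\subsection{Proof of Theorem~\ref{main2}}

We know that $\DD_\theta\sim0\oplus A_\inn$ in $\calH$ and that
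$M\sim A_\inn\oplus0$ in $\calK$. The operators $0\oplus A_\inn$ and
$A_\inn\oplus0$ have the same a.c.\ subspace, which lies in $\calK_\inn$. Hence
$$
\mathbf W_\pm=W_\pm(\DD_\theta,0\oplus A_\inn)\,W_\pm(A_\inn\oplus0,M)
$$
maps $\Ran P^{(\ac)}_M$ unitarily onto $\Ran P^{(\ac)}_{\DD_\theta}$ and
intertwines $M$ and $\DD_\theta$.

Let $f\in\Ran P^{(\ac)}_M$ and $g=W_\pm(A_\inn\oplus0,M)f$. As $t\to\pm\infty$,
$$
\norm{e^{-iMt}f-e^{-iA_\inn t}g}\to0,\qquad
\norm{e^{-i\DD_\theta t}\mathbf W_\pm f-Je^{-iA_\inn t}g}\to0 .
$$
In the second relation we have written out the identification $J$ of
Subsection~\ref{sec.d1}. Since $J$ is bounded on the whole of $\calK$, it
follows that
\begin{equation}
\mathbf W_\pm=\slim_{t\to\pm\infty}e^{i\DD_\theta t}Je^{-iMt}P^{(\ac)}_M .
\label{e1}
\end{equation}

Translations commute with $P_\pm$, so $\Sigma M\Sigma^*=M_1+\dots+M_L$. This
sum is orthogonal, because $M_\ell$ acts in $L^2(\bbR;\calN_\ell)$ and vanishes
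on the orthogonal complement of this subspace. Thus $\mathbf W_\pm\Sigma^*$
maps $\bigoplus_\ell\Ran P^{(\ac)}_{M_\ell}$ unitarily onto
$\Ran P^{(\ac)}_{\DD_\theta}$. On $L^2(\bbR;\calN_\ell)$ we have
$J\Sigma^*=\calF_\Delta^*=\calF_\ell^*$. Therefore \eqref{e1} shows that
$W_\pm^{(\ell)}$ exists and equals
$\mathbf W_\pm\Sigma^*P^{(\ac)}_{M_\ell}$. Both (i) and (ii) follow. \qed

\begin{thebibliography}{00}

\bibitem{DS}
{\sc E.~B.~Davies, B.~Simon,}
\emph{Scattering theory for systems with different spatial asymptotics on the
left and right,}
Comm. Math. Phys. \textbf{63} (1978), 277--301.

\bibitem{FP}
{\sc R.~L.~Frank, A.~Pushnitski,}
\emph{Kato smoothness and functions of perturbed self-adjoint operators,}
arXiv:1901.04731.

\bibitem{Howland}
{\sc J.~Howland,}
\emph{Spectral theory of operators of Hankel type. I, II,}
Indiana Univ. Math. J. \textbf{41} (1992), 409--426, 427--434.

\bibitem{KM}
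{\sc V.~Kostrykin, K.~Makarov,}
\emph{On Krein's example,}
Proc. Amer. Math. Soc. \textbf{136} (2008), 2067--2071.

\bibitem{Kuroda}
{\sc S.~T.~Kuroda,}
\emph{Scattering theory for differential operators. I. Operator theory,}
J. Math. Soc. Japan \textbf{25} (1973), 75--104.

\bibitem{P08}
{\sc A.~Pushnitski,}
\emph{The scattering matrix and the differences of spectral projections,}
Bull. London Math. Soc. \textbf{40} (2008), 227--238.

\bibitem{P10}
{\sc A.~Pushnitski,}
\emph{Spectral theory of discontinuous functions of self-adjoint operators:
essential spectrum,}
Integral Equations Operator Theory \textbf{68} (2010), 75--99.

\bibitem{P11}
{\sc A.~Pushnitski,}
\emph{Scattering matrix and functions of self-adjoint operators,}
J. Spectr. Theory \textbf{1} (2011), 221--236.

\bibitem{PY1}
{\sc A.~Pushnitski, D.~Yafaev,}
\emph{Spectral theory of discontinuous functions of self-adjoint operators and
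scattering theory,}
J. Funct. Anal. \textbf{259} (2010), 1950--1973.

\bibitem{PY2}
{\sc A.~Pushnitski, D.~Yafaev,}
\emph{A multichannel scheme in smooth scattering theory,}
J. Spectr. Theory \textbf{3} (2013), 601--634.

\bibitem{PY}
{\sc A.~Pushnitski, D.~Yafaev,}
\emph{Spectral theory of piecewise continuous functions of self-adjoint
operators,}
arXiv:1209.3582.

\bibitem{Yafaev}
{\sc D.~R.~Yafaev,}
\emph{Mathematical scattering theory. General theory,}
Amer. Math. Soc., Providence, RI, 1992.

\bibitem{Y14}
{\sc D.~R.~Yafaev,}
\emph{Spectral and scattering theory for perturbations of the Carleman
operator,}
arXiv:1210.5709.

\end{thebibliography}

\end{document}
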